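\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Class field towers of cyclotomic fields]{Class field towers of cyclotomic fields with few ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cyclotomic field of conductor $m$ has an infinite Hilbert class field tower as soon as $m$ has four prime factors larger than an explicit absolute constant. No congruence or splitting condition is imposed on the primes. For odd $m$, five prime factors suffice if just one of them is larger than the constant.
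\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of deciding which cyclotomic fields have an infinite Hilbert class field tower. It has been known since the work of Golod and Shafarevich \cite{gs} that the tower is infinite when enough primes ramify. We ask how many primes are enough.

The classical argument, applied to a quadratic subfield, shows that eight primes suffice. There are examples with fewer, even with only one \cite{schoof}, but in these examples the primes are specially chosen.

We show that any four large primes suffice. The reason is that an imaginary quadratic subfield of large discriminant has a large unramified abelian extension, in which every non-split prime acquires many prime factors. The factors of one such prime are about as numerous as the generators of the unit group. A second non-split prime therefore gives a surplus proportional to the class number, and this is more than the Golod--Shafarevich inequality requires.

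\subsubsection{Notation} Let $m\ge 3$ be an integer with $m\not\equiv 2 \pmod 4$. Let $K=\Q(\zeta_m)$ and let $K_1$ be the Hilbert class field of $K$. Prime factors are always counted without multiplicity. We put
$$
B=2383747.
$$
This number enters only through a theorem of Watkins \cite{watkins}: an imaginary quadratic field whose discriminant has absolute value larger than $B$ has class number larger than $100$.

\subsection{Statement of Results}

\subsubsection{Four or more primes} Our main result is the following.

\begin{thm}\label{main}
Suppose that one of the following conditions holds.
\begin{enumerate}
\item $m$ has at least four prime factors larger than $B$.
\item $m$ has at least five prime factors, one of them larger than $B$, and $m\not\equiv 4\pmod 8$.
\item $m$ has at least six prime factors.
\end{enumerate}
Then $K_1$ has an infinite $2$-class field tower. In particular, the Hilbert class field tower of $K$ is infinite.
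\end{thm}

\begin{rem}
By (2), the tower is infinite for all but finitely many odd squarefree $m$ with at least five prime factors.
\end{rem}

We prove Theorem \ref{main} in Section \ref{proof section}.

\subsubsection{Two or three primes} With fewer large primes we do not obtain a complete answer, but we can say what a finite tower would force.

\begin{thm}\label{few}
Suppose that the Hilbert class field tower of $K$ is finite.
\begin{enumerate}
\item If $p,q>B$ are distinct prime factors of $m$, not both $1$ modulo $4$, then $\gcd(p-1,q-1)$ is a power of $2$.
\item If $p,q,r>B$ are distinct prime factors of $m$, then, after reordering them, one of the following holds:
\begin{enumerate}
\item $p\equiv q\equiv r\equiv 1\pmod 4$;
\item $p\equiv q\equiv r\equiv 3\pmod 4$ and $\leg pq=\leg qr=\leg rp=1$;
\item $p\equiv 1$, $q\equiv r\equiv 3\pmod 4$, $\leg pq=\leg qr=1$ and $\leg pr=-1$.
\end{enumerate}
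\end{enumerate}
\end{thm}

For three odd primes there are $64$ patterns of residues modulo $4$ and mutual Legendre symbols. Part (2) proves that the tower is infinite for $48$ of them.

\begin{cor}\label{count}
The number of $m\le x$ for which $\Q(\zeta_m)$ has a finite Hilbert class field tower is $O\big(x(\log\log x)^2/\log x\big)$.
\end{cor}

These two results are proved in Section \ref{application}.

\subsection{Relation to known results and open problems}

\subsubsection{Many ramified primes} A quadratic field has an infinite $2$-class field tower if it has eight ramified primes, or six if it is imaginary. Furuta \cite{furuta} gave criteria for the $\ell$-class field tower of $K$ to be infinite, in terms of the number of prime factors of $m$ that are $1$ modulo $\ell$. Shparlinski \cite{shparlinski} used them to show that for almost all $m$ this happens for many primes $\ell$ at once.

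Martinet \cite{martinet} applied genus theory over a base field larger than $\Q$; see also Cornell \cite{cornell}. This is the main tool in the work on Martinet's question, which asks whether an imaginary quadratic field with five ramified primes has an infinite $2$-class field tower (see Wang \cite{wang}). Section \ref{multi section} below is an instance of Martinet's method. Part (3) of Theorem \ref{main} uses nothing else, and may be known to experts. As far as we know, parts (1) and (2) are new.

\subsubsection{Few ramified primes} The idea of first passing to the Hilbert class field of a subfield is due to Schmithals \cite{schmithals} and Schoof \cite{schoof}. They used it to construct fields with few ramified primes and infinite tower, among them Schoof's example $\Q(\zeta_{877})$. We also use two devices from the study of ramified towers. One is to absorb ramification by a finite base change, as in Hajir--Maire \cite{hm}. The other is to bound inertia by adding relations, as in Hajir--Maire--Ramakrishna \cite{hmr}.

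What we add is a form of the argument whose hypotheses hold automatically. We use imaginary quadratic subfields, so that the class number is large whenever the discriminant is. We allow primes that already ramify in the subfield, provided that they ramify further in $K$. With this freedom, quadratic reciprocity produces either a suitable subfield or a configuration covered by Martinet's method.

\subsubsection{What remains open} We do not classify the cyclotomic fields with finite tower. We do not know whether four can be replaced by three in Theorem \ref{main}(1); the patterns in Theorem \ref{few}(2) are the ones left over. The method says nothing about prime conductors (see Remark \ref{one prime}).

\subsection{Conventions}\label{conventions} For a pro-$\ell$ group $G$, we write $d(G)=\dim H^1(G,\F_\ell)$ and $r(G)=\dim H^2(G,\F_\ell)$. For a number field $M$ with $r_1(M)$ real and $r_2(M)$ complex places, we write $u(M)=r_1(M)+r_2(M)$. The unit group of $M$ is generated by $u(M)$ elements.

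If $p^a$ is the exact power of $p$ dividing $m$, we let $e(p)=\varphi(p^a)$. This is the ramification index of $p$ in $K$ and in $K_1$.

For an odd prime $p\mid m$, let $p^*=(-1)^{(p-1)/2}p$. If $m$ is even, let $2^*=8$ when $8\mid m$, and let $2^*=-4$ otherwise. Then $\sqrt{p^*}\in K$, and a nonempty product of distinct $p^*$ is a fundamental discriminant. We call $p$ {\em positive} or {\em negative} according to the sign of $p^*$. Note that $e(p)$ is even for every $p\mid m$, and divisible by $4$ when $p$ is positive.

\section{Ramification absorbed by the cyclotomic field}\label{group section}

In this section we fix a prime $\ell$ and a subfield $M\subset K_1$. We study pro-$\ell$ extensions of $M$ that become unramified over $K_1$.

\subsection{The groups $G(M,S)$} Let $v$ be a prime of $M$ above a prime $p\mid m$, with ramification index $e_v$ over $p$. Let $M_v^\ur$ be the maximal unramified extension of $M_v$. Since $K\subset MK\subset K_1$, the abelian extension $M_v^\ur(\zeta_m)/M_v^\ur$ has degree $e(p)/e_v$.

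\begin{defn}
A {\em ramification datum} for $M$ is a set $S$ of primes of $M$ dividing $m$, together with a field $\Omega_v$ for each $v\in S$, such that
$$
M_v^\ur\subset\Omega_v\subset M_v^\ur(\zeta_m),\qquad [\Omega_v:M_v^\ur]=\ell .
$$
\end{defn}

Such a field $\Omega_v$ exists exactly when $\ell e_v$ divides $e(p)$. It is abelian over $M_v$, with Galois group isomorphic to $\Z/\ell\Z\times\widehat{\Z}$.

Let $M(S)$ be the maximal pro-$\ell$ extension of $M$ that is unramified at the finite primes outside $S$ and whose localizations above each $v\in S$ lie in $\Omega_v$. Real places are allowed to ramify. Let $G(M,S)=\Gal(M(S)/M)$.

\begin{lem}\label{absorb}
If $G(M,S)$ is infinite, then $K_1$ has an infinite $\ell$-class field tower, and the Hilbert class field tower of $K$ is infinite.
\end{lem}
\begin{proof}
The extension $M(S)K_1/K_1$ is pro-$\ell$, and it is infinite because $K_1/M$ is finite. It is unramified above each $v\in S$, because $\Omega_v\subset M_v^\ur(\zeta_m)$ and $\zeta_m\in K_1$. It is unramified at the other finite primes by definition, and $K_1$ has no real place. So it lies in the $\ell$-class field tower of $K_1$, which lies in the Hilbert class field tower of $K$.
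\end{proof}

\subsection{Generators}

\begin{lem}\label{gens}
Suppose that $\ell=2$ or that $M$ is totally imaginary. Then
$$
d(G(M,S))\ge \#S-r_2(M).
$$
\end{lem}
\begin{proof}
For a finite prime $v$, let $U_v$ be the unit group of $M_v$. For $v\in S$, let $U_v'\subset U_v$ be the subgroup of index $\ell$ whose fixed field, under local reciprocity, is $\Omega_v$. For $v\notin S$, let $U_v'=U_v$. Let $A$ be the quotient of the id\`ele class group of $M$ by the images of $\prod_v U_v'$ and of the identity component of $(M\otimes\mathbb{R})^\times$. This is a finite abelian group. By class field theory, its maximal $\ell$-quotient is $G(M,S)^{\mathrm{ab}}$.

The kernel of $A\to\Cl(M)$ is the cokernel of the natural map
$$
\mathcal{O}_M^\times\longrightarrow \prod_{v\in S}U_v/U_v'\times\{\pm1\}^{r_1(M)}.
$$
Under either hypothesis, the target is an $\F_\ell$-vector space of dimension $\#S+r_1(M)$. Hence the cokernel has dimension at least $\#S+r_1(M)-u(M)=\#S-r_2(M)$. The $\ell$-rank of a finite abelian group is at least that of any subgroup, so the lemma follows.
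\end{proof}

\subsection{Relations} Let $G_S$ be the Galois group of the maximal pro-$\ell$ extension of $M$ unramified outside $S$ and the infinite places. Put $n_v=[M_v:\Q_\ell]$ if $v\mid\ell$, and $n_v=0$ otherwise. The formula of Shafarevich for $d(G_S)$ and his bound for $r(G_S)$ give the following (see \cite[Chapter 11]{koch} or \cite[Theorem 10.7.7]{nsw}).

\begin{thm}[Shafarevich]\label{shaf}
The numbers $d(G_S)$ and $r(G_S)$ are finite, and
$$
r(G_S)-d(G_S)\le u(M)-\sum_{v\in S}n_v.
$$
\end{thm}

\begin{lem}\label{rels}
For $G=G(M,S)$, we have $r(G)-d(G)\le u(M)+2\,\#S$.
\end{lem}
\begin{proof}
For $v\in S$, let $D_v$ be the Galois group of the maximal pro-$\ell$ extension of $M_v$. By local class field theory,
$$
d(D_v)=\dim_{\F_\ell} M_v^\times/M_v^{\times\ell}\le n_v+2.
$$
The maximal pro-$\ell$ quotient of $\Gal(\Omega_v/M_v)$ is a quotient $D_v/N_v\cong\Z/\ell\Z\times\Z_\ell$, which has $d=2$ and $r=2$. By Lemma \ref{five term}(1), the group $N_v$ is generated as a closed normal subgroup by at most $n_v+2$ elements.

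The group $G$ is the quotient of $G_S$ by the closed normal subgroup generated by the images of the $N_v$. By Lemma \ref{five term}(2),
$$
r(G)-d(G)\le r(G_S)-d(G_S)+\sum_{v\in S}(n_v+2).
$$
Now apply Theorem \ref{shaf}.
\end{proof}

\section{Two criteria for an infinite tower}

We apply Section \ref{group section} to two kinds of subfields of $K_1$.

\subsection{Class fields of imaginary quadratic subfields} Let $k\subset K$ be an imaginary quadratic field, and let $e_p(k)$ be the ramification index of $p$ in $k$.

\begin{defn}
A prime $p\mid m$ is {\em $\ell$-spare} for $k$ if $p$ does not split in $k$ and $\ell\, e_p(k)$ divides $e(p)$.
\end{defn}

We will use three cases of this definition.
\begin{itemize}
\item A prime $p\mid m$ that is inert in $k$ is $2$-spare.
\item A positive prime that ramifies in $k$ is $2$-spare.
\item For odd $\ell$, a non-split prime $p\mid m$ with $p\equiv1\pmod\ell$ is $\ell$-spare.
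\end{itemize}

\begin{prop}\label{key}
Suppose that two distinct primes are $\ell$-spare for $k$, and that $\#\Cl(k)\ge 96$. Then $K_1$ has an infinite $\ell$-class field tower. The condition on the class number holds if the discriminant of $k$ has absolute value larger than $B$.
\end{prop}
\begin{proof}
Let $\mathfrak p$ and $\mathfrak p'$ be the primes of $k$ above the two spare primes. An inert prime is principal, and a ramified prime has principal square. So the subgroup $C\subset\Cl(k)$ generated by $\mathfrak p$ and $\mathfrak p'$ has order at most $4$.

Let $M/k$ be the unramified abelian extension with Galois group $\Cl(k)/C$, and let $n=[M:k]$. Then $n\ge24$. The extension $MK/K$ is unramified and abelian, so $M\subset K_1$. The field $M$ is totally imaginary, and $u(M)=r_2(M)=n$.

Both $\mathfrak p$ and $\mathfrak p'$ split completely in $M$. Let $S$ be the set of the $2n$ primes above them. If $v\in S$ lies above $p$, then $e_v=e_p(k)$, so $\ell e_v$ divides $e(p)$. We may therefore choose fields $\Omega_v$ making $S$ a ramification datum. For $G=G(M,S)$, Lemmas \ref{gens} and \ref{rels} give
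$$
d(G)\ge 2n-n=n,\qquad r(G)-d(G)\le n+4n=5n.
$$
Since $n\ge24$, we have $n^2\ge4(n+5n)$. Hence $G$ is infinite by Lemma \ref{gs lem}, and we conclude by Lemma \ref{absorb}.

The last sentence of the proposition follows from the theorem of Watkins \cite{watkins}.
\end{proof}

\begin{rem}\label{one prime}
With only one spare prime we have $\#S=n=r_2(M)$, and Lemma \ref{gens} gives nothing, however large the class number is. This is what happens for a prime conductor $p\equiv 3\pmod 4$.
\end{rem}

\subsection{Multiquadratic subfields}\label{multi section} Here $\ell=2$. We first give a version of Martinet's criterion \cite{martinet} in which real places may ramify.

\begin{lem}\label{genus}
Let $M\subset L\subset K$ with $[L:M]=2$. Let $t$ be the number of finite primes of $M$ that ramify in $L$. Suppose that there is an integer $d_0$ such that
$$
2\le d_0\le t-r_2(M)-1,\qquad d_0^2\ge4(d_0+u(L)).
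$$
Then $K_1$ has an infinite $2$-class field tower.
\end{lem}
\begin{proof}
Let $S$ be the set of these $t$ primes, with $\Omega_v=M_v^\ur L$. Let $M'/M$ be the maximal elementary abelian subextension of $M(S)/M$. It contains $L$, and it has degree at least $2^{t-r_2(M)}$ by Lemma \ref{gens}. Each $v\in S$ has ramification index $2$ in both $M'$ and $L$, so $M'/L$ is unramified at all finite primes.

It follows that $G=G(L,\emptyset)$ satisfies $d(G)\ge d_0$. By Lemma \ref{rels}, we have $r(G)-d(G)\le u(L)$. Now apply Lemmas \ref{gs lem} and \ref{absorb}.
\end{proof}

\begin{prop}\label{multi}
Let $I$ and $J$ be sets of prime factors of $m$ such that every prime in $I\cap J$ is positive. Let $M=\Q(\sqrt{p^*}:p\in I)$, and let $t$ be the number of primes of $M$ above $J$. Then $K_1$ has an infinite $2$-class field tower in each of the following cases.
\begin{enumerate}
\item $\#I=1$, $M$ is imaginary, and $t\ge8$.
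\item $\#I=2$ and $t\ge10$.
\item $\#I=4$, $M$ is real, and $t\ge16$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\chi_p$ be the Dirichlet character of $\Q(\sqrt{p^*})$. For a positive odd prime $p$, let $\psi_p$ be a character modulo $p$ of order $4$. If $2$ is positive, let $\psi_2$ be the character of conductor $4$. In both cases $\psi_p^2\in\langle\chi_p\rangle$, and $\langle\chi_p,\psi_p\rangle$ has order $4$. Put
$$
\chi=\prod_{p\in J\setminus I}\chi_p\prod_{p\in J\cap I}\psi_p .
$$
Let $L\subset K$ be the field whose character group is generated by $\chi$ and the $\chi_p$ with $p\in I$. Since $\chi^2$ is a character of $M$, we have $[L:M]\le2$.

The ramification index of $p$ in an abelian field is the order of the group of $p$-components of its characters. For $p\in J$, this order is twice as large for $L$ as for $M$. So $[L:M]=2$, and all $t$ primes above $J$ ramify in $L/M$. Lemma \ref{genus} now applies with the following values.
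$$
\begin{array}{l|c|c|c|c|c}
\text{case} & r_2(M) & u(L) & d_0 & d_0^2 & 4(d_0+u(L))\\ \hline
(1) & 1 & 2 & 6 & 36 & 32\\
(2),\ M \text{ imaginary} & 2 & 4 & 7 & 49 & 44\\
(2),\ M \text{ real} & 0 & \le 8 & 9 & 81 & \le 68\\
(3) & 0 & \le 32 & 15 & 225 & \le 188
\end{array}
$$
\end{proof}

\begin{rem}\label{splitting}
Residue degrees in $M/\Q$ are at most $2$, and so are ramification indices. Hence there are at least $[M:\Q]/4$ primes of $M$ above a prime in $I$, and at least $[M:\Q]/2$ above any other prime.
\end{rem}

\section{Conductors with at least four prime factors}\label{proof section}

We now show that one of the two criteria applies under each hypothesis of Theorem \ref{main}.

\subsection{Some lemmas on negative primes} If $p$ and $q$ are distinct odd negative primes, quadratic reciprocity says that
\begin{equation}\label{qr}
\leg{p^*}{q}\leg{q^*}{p}=-1 .
\end{equation}
We refer to $\Q(\sqrt{p^*})$ as {\em the field of $p$}.

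\begin{lem}\label{four}
Among four odd negative primes, there is one in whose field two of the others are inert. There is also one that splits in the fields of two of the others.
\end{lem}
\begin{proof}
By (\ref{qr}), the symbol $\leg{p^*}{q}$ is $-1$ for six ordered pairs $(p,q)$ and $1$ for the other six. Two pairs of the first kind have the same $p$, and two pairs of the second kind have the same $q$.
\end{proof}

\begin{lem}\label{three}
Let $T$ be a set of three odd negative primes.
\begin{enumerate}
\item There is a labelling $T=\{x,y,z\}$ with $\leg{x^*y^*}{z}=-1$.
\item Either this holds for every labelling, or there is a prime in $T$ in whose field the other two split.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{qr}), the product of $\leg{x^*y^*}{z}$ over the three choices of $z$ is $(-1)^3$. This proves (1).

There are exactly three ordered pairs $(p,q)$ in $T$ with $\leg{p^*}{q}=1$. If two of them have the same $p$, the second alternative of (2) holds. Otherwise, for each $z\in T$, exactly one of the other two primes $x,y$ splits in the field of $z$. Then (\ref{qr}) gives $\leg{x^*y^*}{z}=\leg{z^*}{x}\leg{z^*}{y}=-1$.
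\end{proof}

\subsection{The possible configurations}

\begin{prop}\label{cases}
The field $K_1$ has an infinite $2$-class field tower if the prime factors of $m$ include any of the following:
\begin{enumerate}
\item four positive primes;
\item two positive primes and a negative prime, one of the three being larger than $B$;
\item a positive prime larger than $B$ and three odd negative primes;
\item four negative primes larger than $B$;
\item a positive prime and four odd negative primes, one of the four being larger than $B$;
\item five odd negative primes, one of them larger than $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Each time we use Proposition \ref{key}, we take $\ell=2$, and the discriminant of $k$ is divisible by a prime larger than $B$. So it is enough to name $k$ and two $2$-spare primes.

(1) Let $I=J$ be the set of the four primes. The field $M$ is real of degree $16$, and $t\ge4\cdot4$ by Remark \ref{splitting}. Apply Proposition \ref{multi}(3).

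(2) Let $p_1,p_2$ be the positive primes and let $q$ be the negative one. Then $k=\Q(\sqrt{p_1^*p_2^*q^*})$ is imaginary, and $p_1$ and $p_2$ are $2$-spare for it.

(3) Let $p$ be the positive prime. Two of the negative primes, say $x$ and $y$, satisfy $\leg{p^*}{x}=\leg{p^*}{y}$. By (\ref{qr}), after exchanging them if necessary, we have $\leg{x^*}{y}=-\leg{p^*}{y}$. Then $y$ is inert in $k=\Q(\sqrt{p^*x^*})$, so $p$ and $y$ are $2$-spare.

(4) By Lemma \ref{four}, two of the primes are inert in the field $k$ of a third.

(5) Let $p$ be the positive prime and let $r$ be a negative prime larger than $B$. Label the other three negative primes as in Lemma \ref{three}(1). The fields
$$
\Q(\sqrt{p^*r^*})\quad\text{and}\quad\Q(\sqrt{p^*r^*x^*y^*})
$$
are both imaginary, and $z$ is inert in exactly one of them. For that field, $p$ and $z$ are $2$-spare.

(6) Let $r>B$ be one of the five primes. If two of the other four are inert in the field of $r$, we take this field for $k$. If all four split in it, we apply Proposition \ref{multi}(1), with $I=\{r\}$ and with $J$ the set of these four primes.

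We may therefore assume that exactly one of them, say $a$, is inert in the field of $r$. Let $T$ be the set of the three that split. We consider the two alternatives of Lemma \ref{three}(2).

Suppose first that $T=\{x,y,z\}$, where $y$ and $z$ split in the field of $x$. Take $I=\{r,x\}$ and $J=\{a,y,z\}$. The primes $y$ and $z$ split completely in $M=\Q(\sqrt{r^*},\sqrt{x^*})$, so $t\ge2+4+4=10$. Apply Proposition \ref{multi}(2).

Suppose instead that $\leg{x^*y^*}{z}=-1$ for every labelling of $T$. Choose the labelling so that $\leg{x^*}{a}=\leg{y^*}{a}$. Then
$$
\leg{r^*x^*y^*}{a}=\leg{r^*}{a}=-1,\qquad \leg{r^*x^*y^*}{z}=\leg{x^*y^*}{z}=-1 .
$$
So $a$ and $z$ are inert in the imaginary field $k=\Q(\sqrt{r^*x^*y^*})$.
\end{proof}

\subsection{The proof of Theorem \ref{main}} We recall the statement.

\begin{main}
The field $K_1$ has an infinite $2$-class field tower if one of the following holds.
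\begin{enumerate}
\item $m$ has at least four prime factors larger than $B$.
\item $m$ has at least five prime factors, one of them larger than $B$, and $m\not\equiv 4\pmod 8$.
\item $m$ has at least six prime factors.
\end{enumerate}
\end{main}
\begin{proof}
(1) Choose four prime factors larger than $B$, and let $P$ be the number of them that are positive. We apply Proposition \ref{cases}: part (1) if $P=4$, part (2) if $P=2$ or $3$, part (3) if $P=1$, and part (4) if $P=0$.

(2) Choose five prime factors, including one prime $r>B$, and define $P$ in the same way. Since $m\not\equiv4\pmod8$, all negative primes are odd. We again apply Proposition \ref{cases}. If $P\ge4$, use part (1). If $P=2$ or $3$, then $r$ belongs to a triple of two positive primes and one negative prime, and we use part (2). If $P=1$, use part (3) when $r$ is positive and part (5) when $r$ is negative. If $P=0$, use part (6).

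(3) Choose six prime factors. Suppose that two of them are positive. Let $I$ consist of these two and let $J$ consist of all six. Then $t\ge1+1+4\cdot2=10$ by Remark \ref{splitting}.

Otherwise at least four of the six are odd and negative. By Lemma \ref{four}, one of these splits in the fields of two others, say $x$ and $y$. Let $I=\{x,y\}$ and let $J$ consist of the remaining four primes. Then $t\ge4+3\cdot2=10$. In both cases Proposition \ref{multi}(2) applies.
\end{proof}

\section{Application to the remaining conductors}\label{application}

\begin{proof}[Proof of Theorem \ref{few}]
The tower of $K$ is assumed to be finite. By Proposition \ref{key}, if an imaginary quadratic subfield of $K$ is ramified at a prime larger than $B$, then it has at most one $\ell$-spare prime for each $\ell$.

(1) Suppose that an odd prime $\ell$ divides $p-1$ and $q-1$. If exactly one of $p$ and $q$ is negative, then both ramify in the imaginary field $\Q(\sqrt{p^*q^*})$. If both are negative, then by (\ref{qr}) one of them is inert in the field of the other. In each case $p$ and $q$ are both $\ell$-spare for the same field, which is a contradiction.

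(2) If all three primes are positive, we are in case (a). By Proposition \ref{cases}(2), it cannot happen that exactly two are positive.

Suppose that all three are negative. At most one of them is inert in the field of any other, and by (\ref{qr}) there are three such inert pairs in total. So we may order the primes in such a way that
$$
\leg{p^*}{q}=\leg{q^*}{r}=\leg{r^*}{p}=-1.
$$
This is case (b).

Suppose finally that $p$ is the only positive prime. Order $q$ and $r$ so that $r$ is inert in the field of $q$, that is, so that $\leg qr=1$. Then $p$ must split in this field, so $\leg pq=1$. Since $p$ is $2$-spare for $\Q(\sqrt{p^*q^*})$, the prime $r$ must split there, so $\leg pr=-1$. This is case (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Write $m=ab$, where the prime factors of $a$ are at most $B$ and those of $b$ are larger than $B$. If the tower is finite, then $b$ has at most three prime factors, by Theorem \ref{main}(1). The sum of $a^{-1/2}$ over all possible $a$ converges, because it is a finite product of geometric series.

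For $a\le\sqrt x$, the Hardy--Ramanujan inequality \cite{hr} shows that the number of possible $b\le x/a$ is $O\big(a^{-1}x(\log\log x)^2/\log x\big)$. Summing over $a$ gives the stated bound. The terms with $a>\sqrt x$ contribute at most
$$
\sum_{a>\sqrt x}x/a\le x^{3/4}\sum_a a^{-1/2}=O(x^{3/4}).\qedhere
$$
\end{proof}

\appendix
\section{Some pro-$\ell$ group theory}

We record two standard facts in the form in which they are used above. Let $G$ be a pro-$\ell$ group with $d(G)$ and $r(G)$ finite.

\begin{lem}\label{five term}
Let $N\subset G$ be a closed normal subgroup, let $Q=G/N$, and let $s$ be the least number of elements that generate $N$ as a closed normal subgroup. Then
\begin{enumerate}
\item $s\le d(G)-d(Q)+r(Q)$;
\item $r(Q)-d(Q)\le r(G)-d(G)+s$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $s=\dim H^1(N,\F_\ell)^G$. Both inequalities follow by counting dimensions in the exact sequence
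$$
0\to H^1(Q,\F_\ell)\to H^1(G,\F_\ell)\to H^1(N,\F_\ell)^G\to H^2(Q,\F_\ell)\to H^2(G,\F_\ell).\qedhere
$$
\end{proof}

\begin{lem}\label{gs lem}
Suppose that $d(G)\ge d_0\ge2$, that $r(G)-d(G)\le c$, and that $d_0^2\ge4(d_0+c)$. Then $G$ is infinite.
\end{lem}
\begin{proof}
The function $x^2/4-x$ is increasing for $x\ge2$. Hence
$$
d(G)^2/4-d(G)\ge c\ge r(G)-d(G),
$$
so that $r(G)\le d(G)^2/4$. On the other hand, a nontrivial finite $\ell$-group satisfies $r>d^2/4$. This is the Golod--Shafarevich inequality in the form due to Gasch\"utz and Vinberg \cite[Theorem 3.9.7]{nsw}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cornell} G. Cornell, \emph{Relative genus theory and the class group of $l$-extensions}, Trans. Amer. Math. Soc. \textbf{277} (1983), 421--429.

\bibitem{furuta} Y. Furuta, \emph{On class field towers and the rank of ideal class groups}, Nagoya Math. J. \textbf{48} (1972), 147--157.

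\bibitem{gs} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{hm} F. Hajir and C. Maire, \emph{Unramified subextensions of ray class field towers}, J. Algebra \textbf{249} (2002), 528--543.

\bibitem{hmr} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'ebec \textbf{45} (2021), 321--345.

\bibitem{hr} G. H. Hardy and S. Ramanujan, \emph{The normal number of prime factors of a number $n$}, Quart. J. Math. \textbf{48} (1917), 76--92.

\bibitem{koch} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, Berlin, 2002.

\bibitem{martinet} J. Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. \textbf{44} (1978), 65--73.

\bibitem{nsw} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, Berlin, 2008.

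\bibitem{schmithals} B. Schmithals, \emph{Konstruktion imagin\"arquadratischer K\"orper mit unendlichem Klassenk\"orperturm}, Arch. Math. (Basel) \textbf{34} (1980), 307--312.

\bibitem{schoof} R. Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. \textbf{372} (1986), 209--220.

\bibitem{shparlinski} I. E. Shparlinski, \emph{Infinite Hilbert class field towers over cyclotomic fields}, Glasg. Math. J. \textbf{50} (2008), 27--32.

\bibitem{wang} V. Y. Wang, \emph{On Hilbert $2$-class fields and $2$-towers of imaginary quadratic number fields}, J. Number Theory \textbf{160} (2016), 492--515.

\bibitem{watkins} M. Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. \textbf{73} (2004), 907--938.

\end{thebibliography}

\end{document}
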